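\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sums}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\begin{document}

\title[Sums of reversed primes]{Sums of reversed primes and a reverse Vinogradov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
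\keywords{Reversed primes, Goldbach's problem, circle method, exceptional sets}
\subjclass[2020]{11A63, 11P32 (Primary); 11L20, 11N36, 11P55 (Secondary)}

\begin{abstract}
Let $\rev p$ be the integer obtained by reading the base-$b$ digits of a prime $p$ in reverse order. Harm and Johnston proved that all large odd integers have the form $p_1+\rev{p_2}+\rev{p_3}$, and that almost all even integers have the form $p_1+\rev{p_2}$. We remove the ordinary prime from the first result and strengthen the second:
\begin{enumerate}
\item For each $k\geq3$, we determine the bases in which every large integer of suitable parity is a sum of $k$ reversed primes. In base $10$, every large integer is a sum of three.
\item The reversed primes are an asymptotic basis in every base, of order at most $(\frac12+o(1))\log b$. The constant $\frac12$ is sharp.
\item All but $O(x^{1/6})$ even integers up to $x$ have the form $p_1+\rev{p_2}$.
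\item In a prime base, all but $O(x^{1-\delta})$ of them have the form $\rev{p_1}+\rev{p_2}$.
\end{enumerate}
The main tool is an asymptotic formula for the exponential sum over reversed primes that holds at every frequency. Results (3) and (4) also use the recent zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Reversed primes and Goldbach-type problems}
Fix a base $b\geq2$, and let $\rev n$ be the integer whose digits are those of $n$ in the opposite order. The numbers $\rev p$ with $p$ prime are the \emph{reversed primes}. In base $10$ they include $14$, $91$ and $301$. Their distribution in residue classes was studied by Bhowmik and Suzuki~\cite{BS} and by Dartyge, Rivat and Swaenepoel~\cite{DRS}.

Harm and Johnston~\cite{HJ} proved that every large odd integer can be written as $p_1+\rev{p_2}+\rev{p_3}$ and as $p_1+p_2+\rev{p_3}$. The ordinary prime is essential in their argument, because it provides the saving on the minor arcs. They conjectured that three reversed primes suffice for large odd integers in base $10$, and that a bounded number suffice in any given base \cite[Conjectures~1.7 and~6.4]{HJ}.

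As they observed, there is an obstruction: the leading digit of a large reversed prime is coprime to $b$. To measure it, let
\[
\cU=\bigcup_{j\in\Z}\ \bigcup_{\substack{1\leq d<b\\ (d,b)=1}}\big(db^j,(d+1)b^j\big),
\]
and let $k_b$ be the least $k$ for which the $k$-fold sumset $k\cU$ is all of $(0,\infty)$. There is also a parity obstruction when $b$ is odd or $b=2$, since every reversed prime other than $2$ is then odd. Given the number $k$ of summands, we call $N$ \emph{admissible} if $N\equiv k\pmod 2$, or if $b$ is even and $b\geq4$. For $k\geq3$ we show that there are no further obstructions.

\begin{theorem}\label{thm:pure}
Let $b\geq2$ and $k\geq3$. If $k\geq k_b$, then every sufficiently large admissible integer $N$ has a representation
\[
N=\rev{p_1}+\cdots+\rev{p_k}.
\]
If $k<k_b$, then infinitely many integers of each parity are not sums of $k$ or fewer reversed primes. Moreover, $k_b\leq3$ if $b$ has at most two distinct prime factors, and $k_b\geq4$ if $30\mid b$.
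\end{theorem}

Thus the three primes theorem holds for reversed primes in every base $b<30$, and fails in base $30$. In base $10$ it holds for even as well as odd $N$.

Following~\cite{HJ}, let \emph{Nnamlerinhcs' constant} $\rev K_b$ be the least $K>1$ such that all large integers are sums of at most $K$ reversed primes. Write $P_b$ for the least prime not dividing $b$, and $\omega(b)$ for the number of distinct prime factors of $b$.

\begin{theorem}\label{thm:K}
For all $b\geq2$ we have $k_b\leq\rev K_b\leq\max(3,k_b)+1$ and
\[
\rev K_b=\tfrac12P_b+O\big(\omega(b)^{4/5}\big),
\]
with an absolute implied constant. In particular $\rev K_b\ll\omega(b)\log(2\omega(b))$ and $\limsup_{b\to\infty}\rev K_b/\log b=\frac12$. Also $\rev K_{10}=3$.
\end{theorem}

This proves \cite[Conjecture~6.6]{HJ}, which predicts $\rev K_b\ll\log b$. The lower bound is essentially that of \cite[Theorem~6.5]{HJ}.

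We turn to two summands. Hcabdlog's conjecture \cite[Conjecture~1.5]{HJ} asserts that every large even integer has the form $p_1+\rev{p_2}$ with $(\rev{p_2},b^3-b)=1$. The number of even integers up to $x$ not of the form $p_1+\rev{p_2}$ is $O_{b,A}(x/(\log x)^A)$ by \cite[Theorem~1.3]{HJ}. Our next two results use the following theorem, from a preprint of OpenAI \cite[Theorem~1.1]{OAI}:
\begin{equation}\label{QRH}
\text{no Dirichlet $L$-function has a zero with real part greater than }7/8.
\end{equation}
None of our other theorems depends on it.

\begin{theorem}\label{thm:hcab}
In any base $b\geq2$, all but $O_b(x^{1/6})$ even integers $N\leq x$ have a representation $N=p_1+\rev{p_2}$ with $(\rev{p_2},b^3-b)=1$.
\end{theorem}

\begin{theorem}\label{thm:two}
Suppose that $k_b=2$, as is the case for prime $b$. Then there is $\delta=\delta(b)>0$ such that all but $O_b(x^{1-\delta})$ admissible $N\leq x$ have a representation $N=\rev{p_1}+\rev{p_2}$.
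\end{theorem}

For comparison, Li and Liu~\cite{LL} used~\eqref{QRH} to obtain an exceptional set of square-root size for sums and differences of two ordinary primes. We do not prove Hcabdlog's conjecture itself; see Section~\ref{sec:disc}.

\subsection{Further notation and a reverse Vinogradov theorem}
Put $B=b^3-b$. Let $\fB$ be the set of positive integers whose leading digit is coprime to $b$, and let $\fB(x)=\fB\cap[1,x]$. Set $\rev\Lambda(m)=\log p$ if $m=\rev p$, and $\rev\Lambda(m)=0$ if $m$ is not a reversed prime. Our models for the primes and the reversed primes are
\[
\nu(n)=\frac{B}{\varphi(B)}\one_{(n,B)=1},\qquad
w(m)=\frac{B}{\varphi(B)}\one_{m\in\fB}\,\one_{b\nmid m}\,\one_{(m,b^2-1)=1}.
\]

\begin{theorem}[Reverse Vinogradov theorem]\label{thm:vin}
For each $b\geq2$ there is $c>0$ such that, uniformly for $\alpha\in\R$ and $x\geq2$,
\[
\sum_{m\leq x}\rev\Lambda(m)e(m\alpha)=\sum_{m\leq x}w(m)e(m\alpha)+O_b\big(xe^{-c\sqrt{\log x}}\big).
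\]
Both constants are effective.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(i)} Let $A>0$. If $|\alpha-a/q|\leq q^{-2}$, where $(a,q)=1$ and $(\log x)^A<q\leq x/(\log x)^A$, then for large $x$
\[
\sum_{\substack{m\leq x\\(m,B)=1}}\rev\Lambda(m)e(m\alpha)\ll_{b,A}\frac{x\log\log x}{(\log x)^A}.
\]
\textup{(ii)} For all integers $a$ and $q\geq1$, with effective constants,
\[
\sum_{\substack{m\leq x,\ (m,B)=1\\ m\equiv a\,(q)}}\rev\Lambda(m)=\frac{(q,B)}{\varphi((q,B))}\frac{\one_{(a,q,B)=1}}{q}\,\#\fB(x)+O_b\big(xe^{-c\sqrt{\log x}}\big).
\]
\end{corollary}

Part (i) proves \cite[Hypothesis~6.2]{HJ}. Part (ii) improves the refined Zsiflaw--Legeis theorem \cite[Theorem~1.9]{HJ}, whose error term $O(x/(\log x)^A)$ is ineffective.

\subsection{Asymptotics for the number of representations}
For $i\geq0$, $j\geq1$ and $k=i+j$, let $\cR_{i,j}(N)$ be the sum of $\log p_1\cdots\log p_k$ over the solutions of
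\[
N=p_1+\cdots+p_i+\rev{p_{i+1}}+\cdots+\rev{p_k},\qquad(\rev{p_{i+1}}\cdots\rev{p_k},B)=1.
\]
Let $\cS_{i,j}(N)$ count the solutions of $N=n_1+\cdots+n_k$ in positive integers with $n_{i+1},\dots,n_k\in\fB$, and put
\[
\fS_k(N)=\prod_{p\mid B,\ p\mid N}\bigg(1-\Big(\frac{-1}{p-1}\Big)^{k-1}\bigg)\prod_{p\mid B,\ p\nmid N}\bigg(1-\Big(\frac{-1}{p-1}\Big)^{k}\bigg).
\]

\begin{theorem}\label{thm:asym}
If $b\geq2$, $j\geq1$ and $k=i+j\geq3$, then, with effective constants,
\[
\cR_{i,j}(N)=\fS_k(N)\cS_{i,j}(N)+O_{b,k}\big(N^{k-1}e^{-c\sqrt{\log N}}\big).
\]
\end{theorem}

For $i\geq1$ this sharpens \cite[Theorems~1.10 and~1.11]{HJ}. For $i=0$ it proves \cite[Conjecture~6.1]{HJ} for all $k\geq3$. That conjecture was also made for $k=2$, where it is false.

\begin{theorem}\label{thm:false}
The formula $\cR_{0,2}(N)=\fS_2(N)\cS_{0,2}(N)+o(N)$ fails in infinitely many bases.
\end{theorem}

\subsection{Outline of paper}
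Section~\ref{sec:pre} bounds the exponential sum when the digits of $(b^2-1)\alpha$ change often. Section~\ref{sec:vin} treats the remaining $\alpha$ and proves Theorem~\ref{thm:vin}. This division follows Bourgain's work~\cite{Bo} on M\"obius--Walsh correlations. Section~\ref{sec:tern} deals with three or more summands, and Sections~\ref{sec:hcab} and~\ref{sec:two} with the exceptional sets. Theorem~\ref{thm:false} is proved in Section~\ref{sec:disc}.

We write $e(t)=e^{2\pi it}$ and $\widehat f(\alpha)=\sum_nf(n)e(n\alpha)$. Also, $\|t\|$ is the distance from $t$ to $\Z$, $\tau$ is the divisor function, and a starred sum runs over reduced residues. The constants $c,C>0$ may change from line to line. They and all implied constants may depend on $b$ and on parameters that have been fixed. Throughout, $L$ is a large integer and $X=b^L$.

\section{A precursor to Theorem~\ref{thm:vin}}\label{sec:pre}
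Let $n_i$ be the digits of $n=\sum_{i\geq0}n_ib^i$. The map $R(n)=\sum_{i<L}n_ib^{L-1-i}$ permutes the integers in $[0,X)$. Define
\[
s(\alpha)=\sum_{0\leq i\leq L-2}\|(b^2-1)b^i\alpha\|^2,\qquad s^*(\alpha)=\sum_{L/3\leq i<2L/3}\|(b^2-1)b^i\alpha\|^2 .
\]

\begin{proposition}\label{prop:pre}
Uniformly for $\alpha\in\R$,
\[
\sum_{n<X}\Lambda(n)e(\alpha R(n))\ll XL^Ce^{-cs(\alpha)}.
\]
\end{proposition}

The closest earlier result is \cite[Theorem~3]{BS}, where the saving comes only from the lowest quarter of the digits of $n$. For general $\alpha$ we need a saving from every position.

\subsection{Fourier transforms of digital functions}
Let $\kappa(t)=|b^{-1}\sum_{0\leq h<b}e(ht)|$. Then $\sum_{h\,(b)}\kappa(t+h/b)^2=1$ and $\kappa(t)\leq e^{-c\|t\|^2}$. For real $\beta_0,\dots,\beta_{\lambda-1}$ put $t_i=\beta_i-b^i\theta$ and
\begin{gather*}
G(\theta)=b^{-\lambda}\bigg|\sum_{0\leq n<b^\lambda}e\Big(\sum_{i<\lambda}\beta_in_i-n\theta\Big)\bigg|=\prod_{i<\lambda}\kappa(t_i),\\
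\sigma=\sum_{i\leq\lambda-2}\|\beta_{i+1}-b\beta_i\|^2 .
\end{gather*}
Parseval's identity and the relation $t_{i+1}-bt_i=\beta_{i+1}-b\beta_i$ give
\begin{equation}\label{Gbasic}
\sum_{h\,(b^\lambda)}G(\theta+h/b^\lambda)^2=1,\qquad G(\theta)\leq e^{-c\sigma}.
\end{equation}
Estimates of the next kind go back to Mauduit and Rivat~\cite{MR}.

\begin{lemma}\label{lem:hybrid}
There is $\eta=\eta(b)\in(0,\frac12)$ such that, if $r\mid b^j$ and $j\leq\lambda$, then
\begin{equation}\label{hyb1}
\sum_{a\,(r)}G(\theta+a/r)\ll r^\eta\prod_{j\leq i<\lambda}\kappa(t_i).
\end{equation}
Consequently, for every $r\mid b^\lambda$,
\begin{equation}\label{hyb2}
\sum_{a\,(r)}G(\theta+a/r)\ll r^{1/2}e^{-c\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b\geq3$, $d\mid b$ and $d\geq2$. By Cauchy--Schwarz, $\sum_{h\,(d)}\kappa(t+h/d)\leq\sqrt d$. Equality would require each term to equal $d^{-1/2}$, and $\kappa$ to vanish on the rest of $t+b^{-1}\Z$. If $bt\in\Z$, then $\kappa$ takes only the values $0$ and $1$ on this coset. Otherwise $\kappa(t+h/b)=|\sin\pi bt|/(b|\sin\pi(t+h/b)|)$ never vanishes, and takes each value for at most two classes $h$. So equality never holds. By compactness the sum is at most $d^\eta$ for some $\eta<\frac12$.

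Now take $d=(r,b)$ and write $a=a'+hr/d$. Only the factor $i=0$ of $G$ depends on $h$, so summing over $h$ costs $d^\eta$. Since $(b/d,r/d)=1$, what remains is a sum of the same form for the factors $i\geq1$, with modulus $r/d\mid b^{j-1}$. Induction gives~\eqref{hyb1}.

For $b=2$ we remove two factors at a time. The four numbers $\kappa(t+h/4)\kappa(t'+h/2)$ have squares summing to $1$. They are not all equal, because $|\cos\pi u|=|\sin\pi u|$ cannot hold at both $u=t$ and $u=t+\frac14$. Their sum is therefore at most $4^\eta$ with $\eta<\frac12$. A leftover factor costs $O(1)$.

For~\eqref{hyb2}, take $j=\min(\lambda,\lceil\log_2r\rceil)$. The product in~\eqref{hyb1} is at most $e^{-c(\sigma-j/4)}$, and $r^\eta e^{cj/4}\ll r^{1/2}$ if $c$ is small.
\end{proof}

Digit reversal corresponds to $\lambda=L$ and $\beta_i=\alpha b^{L-1-i}$. Then $\sigma=s(\alpha)$, and $G(\theta)$ is the modulus of
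\[
F(\alpha,\theta)=X^{-1}\sum_{0\leq n<X}e(\alpha R(n)-n\theta).
\]
In this case there is a second relation,
\begin{equation}\label{second}
t_i-bt_{i+1}=(b^2-1)b^i\theta .
\end{equation}
Hence $\sum_{i<L}\|t_i\|^2\gg s(\alpha)+s(\theta)$, and we claim that
\begin{equation}\label{partial}
\sum_{0\leq n<y}e(\alpha R(n)-n\theta)\ll Xe^{-cs(\alpha)-cs(\theta)}\qquad(y\leq X).
\end{equation}
Indeed, the range splits into at most $b$ blocks $[hb^j,(h+1)b^j)$ for each $j\leq L$. Such a block contributes $b^j\prod_{i<j}\kappa(t_i)\leq b^je^{c(L-j)/4}\exp(-c\sum_{i<L}\|t_i\|^2)$ in modulus. We take $c\leq1$ and sum over $j$.

\subsection{The frequencies at which \texorpdfstring{$s$}{s} is small}
\begin{lemma}\label{lem:small}
For each $\gamma>0$ there is $\epsilon>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $s(\alpha)\leq\epsilon L$, then $\int_0^1|F(\alpha,\theta)|\dd\theta\ll X^{\gamma-1}$.
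\item[(ii)] The set of $\alpha\in[0,1]$ with $s(\alpha)\leq\epsilon L$ has measure $O(X^{\gamma-1})$.
\item[(iii)] For $2\leq Q\leq X^{1/20}$, there are $O(Q^\gamma)$ fractions $a/q$ modulo $1$ with $q\leq Q$, $(q,b)=1$ and $s^*(a/q)\leq\epsilon L$.
\end{enumerate}
In addition, if $(q,ab)=1$ and $q\nmid b^2-1$, then
\begin{equation}\label{slower}
s^*(a/q)\geq cL/\log q-1 .
\end{equation}
\end{lemma}

\begin{proof}
For nonnegative $1$-periodic functions $g_1,g_2$, summing first over a class modulo $b^{l}$ gives
\begin{multline}\label{split}
\sum_{h\,(b^{j+l})}g_1\Big(\theta+\frac h{b^{j+l}}\Big)g_2\Big(b^j\theta+\frac h{b^l}\Big)\\
\leq\sup_t\sum_{h\,(b^j)}g_1\Big(t+\frac h{b^j}\Big)\cdot\sup_t\sum_{h\,(b^l)}g_2\Big(t+\frac h{b^l}\Big).
\end{multline}

(i) Consider a product $G$ with $J$ factors. If $\sigma=0$, then $G$ is a translated, normalised Dirichlet kernel, so $\sup_t\sum_{h\,(b^J)}G(t+h/b^J)\ll J$. Fix a large $J$. By compactness, this supremum is at most $b^{\gamma J/2}$ whenever $\sigma$ is below some $\epsilon_0>0$. Cut the $L$ factors of $|F|$ into blocks of length $J$. At most $\epsilon L/\epsilon_0+1$ blocks are incomplete or have $\sigma\geq\epsilon_0$, and for these we use the trivial bound $b^J$. By~\eqref{split}, $\sum_{h\,(X)}|F(\alpha,\theta+h/X)|\ll X^\gamma$ if $\epsilon$ is small. Now integrate over $\theta$.

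(ii) Put $u_l(y)=\sum_{i<l}\|b^iy\|^2$, and choose $A$ with $1+be^{-A/(4b^2)}\leq b^{\gamma/4}$. At most one of the $b$ points $t+h/b$ has $\|t+h/b\|<1/(2b)$. So~\eqref{split} gives
\begin{equation}\label{moment}
\sum_{h\,(b^l)}e^{-Au_l(y+h/b^l)}\leq b^{\gamma l/4}.
\end{equation}
As $s(\alpha)=u_{L-1}((b^2-1)\alpha)$, the measure in (ii) is $O(e^{A\epsilon L}X^{\gamma/4-1})$.

(iii) Let $l=\lceil2\log_bQ\rceil$. The set $\mathcal F$ of fractions modulo $1$ with $q\leq Q$ and $(q,b)=1$ is $b^{-l}$-separated. The map $y\mapsto(b^2-1)b^iy$ sends $\mathcal F$ into itself with fibres of size less than $b^2$. Also $u_l$ varies by $O(1)$ on intervals of length $b^{-l}$. Hence~\eqref{moment} yields, for every $i$,
\[
\sum_{y\in\mathcal F}e^{-Au_l((b^2-1)b^iy)}\ll b^{\gamma l/4}.
\]
The range $[L/3,2L/3)$ contains at least $L/(10l)$ disjoint blocks $[i,i+l)$. If $s^*(y)\leq\epsilon L$, then by convexity the average of the summand over these $i$ is at least $e^{-10A\epsilon l}$. So there are $O(e^{10A\epsilon l}b^{\gamma l/4})$ such $y$, which is $O(Q^\gamma)$ for small $\epsilon$.

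Finally, under the hypotheses of~\eqref{slower} we have $\|(b^2-1)b^ia/q\|\geq1/q$ for all $i$. Since $\|by\|=b\|y\|$ when $\|y\|\leq1/(2b)$, this distance exceeds $1/(2b)$ at least once in any $\lceil\log_bq\rceil+1$ consecutive values of $i$.
\end{proof}

From now on, every exponent $\delta$ is small enough that $X^\delta\leq2^{L/20}$. Write a reduced fraction with $q\leq X^\delta$ as
\[
a/q\equiv a_1/q_1+a_2/q_2\pmod1,\qquad q=q_1q_2,
\]
where $q_1$ is the largest divisor of $q$ coprime to $b$. Then $q_2\mid b^{\lceil L/3\rceil}$. So there are $O(L^C)$ possible $q_2$, each with $\tau(q_2)\ll L^C$, and
\begin{equation}\label{stable}
s^*(a/q+\xi)=s^*(a_1/q_1)+O(1)\qquad(|\xi|\leq X^{-2/3}).
\end{equation}

\begin{lemma}\label{lem:rat}
Given $\gamma,c_0>0$, we have for all sufficiently small $\delta$
\begin{gather}
\sum_{\substack{q\leq X^\delta,\ (q,b)=1\\ q\nmid b^2-1}}q^{-\gamma}\sums_{a\,(q)}e^{-c_0s^*(a/q)}\ll e^{-c\sqrt L},\label{rat1}\\
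\sum_{q\leq X^\delta}\frac{\tau(q)}q\sums_{a\,(q)}e^{-c_0s^*(a/q)}\ll L^C.\label{rat2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\epsilon$ from Lemma~\ref{lem:small} with $\gamma/2$ in place of $\gamma$. The fractions with $s^*>\epsilon L$ contribute at most $X^{2\delta}e^{-c_0\epsilon L}$ to~\eqref{rat1}. By (iii) and~\eqref{slower}, the other fractions with $Q/2<q\leq Q$ contribute $O(Q^{-\gamma/2}e^{-cL/\log Q})$. This is $O(e^{-c\sqrt L})$ for every $Q$, and~\eqref{rat1} follows. For~\eqref{rat2}, use~\eqref{stable}, sum trivially over $a_2/q_2$, and apply~\eqref{rat1} with $\gamma=\frac12$ to the sum over $a_1/q_1$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:pre}}
We use the method of Mauduit and Rivat~\cite{MR}, with the movable window of digits introduced by Bourgain~\cite{Bo}.

\begin{proof}[Proof of Proposition~\ref{prop:pre}]
Write $f(n)=e(\alpha R(n))$ and $s=s(\alpha)\leq L/4$. Apply Vaughan's identity \cite[\S13.4]{IK} with both parameters equal to $X^{\delta/2}$. For the Type~I sums, we detect $m\mid n$ by additive characters. For a suitable fixed $\delta$, \eqref{partial} and~\eqref{rat2} give
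\[
\sum_{m\leq X^\delta}\max_{y\leq X}\bigg|\sum_{\substack{0\leq n<y\\ m\mid n}}f(n)\bigg|\ll XLe^{-cs}\sum_{q\leq X^\delta}\frac1q\sums_{a\,(q)}e^{-cs^*(a/q)}\ll XL^Ce^{-cs}.
\]
In the Type~II sums, we split the variables into $b$-adic ranges and remove the condition $mn<X$ by Perron's formula. At the cost of a factor $L^C$, it remains to bound
\[
\Sigma=\sum_{m\leq M}\sum_{n\leq M'}u_mv_nf(mn),\qquad M=b^\mu,\quad M'=b^{\mu'},
\]
where $|u_m|\leq\tau(m)$, $|v_n|\leq\tau(n)$, $\delta L/2\leq\mu\leq\mu'$ and $\mu+\mu'\leq L+2$. Let $\rho=\lfloor c_1s\rfloor$, with $c_1>0$ so small that $10\rho\leq\mu$. We may assume $\rho\geq1$ and $\mu+\mu'\geq L-\rho$, since otherwise the trivial bound suffices.

\smallskip\noindent\textbf{Choice of a window.}
Put $\lambda=\mu+2\rho$. Consider the windows $[K,K+\lambda)$ of digit positions with
\[
K=0\qquad\text{or}\qquad\mu-4\rho\leq K\leq\mu'-4\rho.
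\]
They lie in $[0,L)$. Some $O(1/\delta)$ of them contain, between them, all but at most $3\rho$ of the pairs $\{i,i+1\}\subset[0,L)$. We can therefore fix $K$ so that the phases $\beta_i=\alpha b^{L-1-i}$ in the window have $\sigma\geq c_2s$, where $c_2>0$ does not depend on $c_1$. Let $G$ be the product attached to these phases, and put
\[
P=b^{K+\lambda}\leq MM'b^{-2\rho},\qquad g(n)=e\Big(\sum_{K\leq i<K+\lambda}\beta_in_i\Big).
\]

\smallskip\noindent\textbf{Differencing.}
Extend $v_n$ by zero, average over the shifts $n\mapsto n+rb^K$ with $0\leq r<b^\rho$, and apply Cauchy--Schwarz. This gives
\[
|\Sigma|^2\ll L^CMM'b^{-\rho}\sum_{0\leq r<b^\rho}\sum_{n\leq M'}|v_nv_{n+rb^K}|\bigg|\sum_{m\leq M}f(mn+mrb^K)\overline{f(mn)}\bigg|.
\]
The innermost sum is at most $M$ in modulus. So a second application of Cauchy--Schwarz gives $|\Sigma|^2\ll L^CX^2(b^{-\rho}+Z^{1/2})$, where for some $1\leq r<b^\rho$
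\[
Z=\frac1{MM'}\sum_{n\leq M'}\bigg|\sum_{m\leq M}f(mn+mrb^K)\overline{f(mn)}\bigg|.
\]
It suffices to prove, with $c$ depending only on $b$, that
\begin{equation}\label{Zgoal}
Z\ll L^C\big(b^{-\rho/2}+b^{7\rho}e^{-c\sigma}\big),
\end{equation}
and then to choose $c_1$ small in terms of $c_2$.

Adding $mrb^K<Pb^{-\rho}$ to $mn$ changes no digit outside the window, unless the least residue of $mn$ modulo $P$ is at least $P(1-b^{-\rho})$. There are $O(MM'b^{-\rho})$ such values of $mn$. By Cauchy--Schwarz and the mean square bound for $\tau$, replacing $f$ by $g$ changes $Z$ by $O(L^2b^{-\rho/2})$.

Write $g(n)=\sum_{-P/2<h\leq P/2}g_he(hn/P)$. Summing separately over the lowest $K$ digits shows that
\begin{equation}\label{gh}
g_h\ll\frac{G(h/b^\lambda)}{1+|h|/b^\lambda},\qquad\text{while}\qquad\sum_h|g_h|^2=1.
\end{equation}
After summing over $m$, we must bound $\sum_{h,h'}|g_hg_{h'}|\Phi(h,h-h')$, where
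\[
\Phi(h,t)=\frac1{M'}\sum_{n\leq M'}H\Big(\frac{tn}P+\frac{hr}{b^\lambda}\Big),\qquad H(y)=\min\Big(1,\frac1{M\|y\|}\Big).
\]
Uniformly in $y$, we have
\begin{equation}\label{Hsum}
\sum_{h\,(b^\lambda)}H(y+hr/b^\lambda)\ll r+Lb^\lambda/M\ll Lb^{2\rho}.
\end{equation}

\smallskip\noindent\textbf{Case 1:} $K>0$.
Before expanding, replace $g$ by its Fej\'er mean of order $b^{\lambda+\rho}$. This function is bounded by $1$. By~\eqref{Gbasic} and~\eqref{gh}, the mean square of its difference from $g$ is $O(b^{-\rho})$. As before, $Z$ changes by $O(L^2b^{-\rho/2})$. We may thus assume $|h|,|h'|\leq b^{\lambda+\rho}$.

The terms $h=h'$ contribute $O(Lb^{2\rho}e^{-c\sigma})$, by~\eqref{Gbasic}, \eqref{gh} and~\eqref{Hsum}. For $t=h-h'\neq0$, we split the range of $n$ into runs of length $P/|t|$. Since $|t|/P\leq2b^{5\rho}/M$, this gives
\[
\Phi(h,t)\ll\frac1{M'}\Big(\frac{|t|M'}P+1\Big)\Big(1+\frac{PL}{|t|M}\Big)\ll L\Big(\frac{b^{5\rho}}M+\frac{b^{-2\rho}}{|t|}\Big).
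\]
By~\eqref{hyb2} and~\eqref{gh}, $\sum_h|g_h|\ll Lb^{\lambda/2}e^{-c\sigma}$. So the first term contributes $O(L^3b^{7\rho}e^{-c\sigma})$. The second contributes $O(L^2b^{-2\rho})$, because $\sum_h|g_hg_{h-t}|\leq1$.

\smallskip\noindent\textbf{Case 2:} $K=0$.
Now $P=Mb^{2\rho}\leq M'b^{2\rho}$. Let $d\mid P$ be the denominator of $t/P$. Extending the sum over $n$ to complete periods gives
\[
\Phi(h,t)\ll b^{2\rho}\Phi_d(h),\qquad\Phi_d(h)=\frac1d\sum_{j\,(d)}H\Big(\frac jd+\frac{hr}P\Big)\ll\frac{Lb^{2\rho}}d.
\]
By~\eqref{Hsum}, $\sum_h\Phi_d(h)\ll Lb^{2\rho}$. Hence Cauchy--Schwarz gives $\sum_h|g_h|\Phi_d(h)\ll Lb^{2\rho}d^{-1/2}$. For each $h$, the sum of $|g_{h'}|$ over $h'\equiv h\ (P/d)$ is $O(d^{1/2}e^{-c\sigma})$ by~\eqref{hyb2}. Each of the $O(L^C)$ divisors $d$ therefore contributes $O(Lb^{4\rho}e^{-c\sigma})$.

This proves~\eqref{Zgoal} in both cases.
\end{proof}

\section{Proof of Theorem~\ref{thm:vin} and Corollary~\ref{cor}}\label{sec:vin}
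With $\Lambda(0)=0$, define
\[
D(\theta)=\sum_{0\leq n<X}(\Lambda-\nu)(n)e(n\theta),\qquad\Delta(\alpha)=\sum_{0\leq n<X}(\Lambda-\nu)(n)e(\alpha R(n)).
\]
By orthogonality,
\begin{equation}\label{transfer}
\Delta(\alpha)=X\int_0^1F(\alpha,\theta)D(\theta)\dd\theta .
\end{equation}
As $\nu$ has period $B$, Proposition~\ref{prop:pre} and~\eqref{partial} give
\begin{equation}\label{Deltas}
\Delta(\alpha)\ll XL^Ce^{-cs(\alpha)}.
\end{equation}
Let $\fM(Q)\subset\R/\Z$ be the union of the arcs $|\theta-a/q|\leq Q/(qX)$ with $q\leq Q$ and $(a,q)=1$. Vinogradov's bound \cite[Theorem~13.6]{IK} states that
\[
\sum_{n<X}\Lambda(n)e(n\theta)\ll\big(Xq^{-1/2}+X^{4/5}+(Xq)^{1/2}\big)L^4
\]
if $|\theta-a/q|\leq q^{-2}$ and $(a,q)=1$. The corresponding sum for $\nu$ is $O(1/\|B\theta\|)$. By Dirichlet's approximation theorem it follows that
\begin{equation}\label{Dminor}
D(\theta)\ll XL^4Q^{-1/2}\qquad(\theta\notin\fM(Q),\ Q\leq X^{2/5}).
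\end{equation}

\begin{proposition}\label{prop:Delta}
Uniformly for $\alpha\in\R$, we have $\Delta(\alpha)\ll Xe^{-c\sqrt L-cs(\alpha)}$.
\end{proposition}

\begin{proof}
By~\eqref{Deltas}, it suffices to prove $\Delta(\alpha)\ll Xe^{-c\sqrt L}$ when $s(\alpha)\leq\sqrt L$. Fix a small $\delta$. By~\eqref{Dminor} and Lemma~\ref{lem:small}(i), the points $\theta\notin\fM(X^\delta)$ contribute $O(X^{1-\delta/4}L^4)$ to~\eqref{transfer}.

Let $q\leq Q\leq X^\delta$, and let $l\geq0$ be minimal with $b^l\geq Q/q$. We use the low, middle and high factors of $|F|$ for different purposes, in the manner of Maynard~\cite{May}. Write $\theta=a_1/q_1+a_2/q_2+\xi$.
\begin{itemize}
\item By~\eqref{hyb1}, summing over $a_2$ costs $O(q_2^\eta)$ and leaves the factors $i\geq L/3$.
\item By~\eqref{second} and~\eqref{stable}, the factors $L/3\leq i<2L/3+1$ have product $O(e^{-cs^*(a_1/q_1)})$.
\item The product of the last $l$ factors has period $b^l/X$ in $\xi$. Its mean value is $O(b^{(\eta-1)l})$ by~\eqref{hyb1}.
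\end{itemize}
Together these give
\begin{equation}\label{mass}
X\sum_{a_2\,(q_2)}\int_{|\xi|\leq Q/(qX)}|F(\alpha,\theta)|\dd\xi\ll(Q/q_1)^\eta e^{-cs^*(a_1/q_1)}.
\end{equation}

Split $\fM(X^\delta)$ into $O(L)$ sets $\fM(Q)\setminus\fM(Q/2)$ with $Q\geq1$, and apply~\eqref{Dminor} and~\eqref{mass} on each. By~\eqref{rat1}, the arcs with $q_1\nmid b^2-1$ contribute $O(XL^Ce^{-c\sqrt L})$. The arcs with $q_1\mid b^2-1$ contribute $O(XL^CQ^{\eta-1/2})$. This is acceptable if $Q\geq e^{c_3\sqrt L}$, for any fixed $c_3>0$.

On the remaining arcs, $Q<e^{c_3\sqrt L}$ and every prime factor of $q$ divides $B$. A real character modulo $qB$ then has conductor dividing $8B$, so its real zeros are effectively bounded away from $1$. The prime number theorem in progressions \cite[Theorem~5.27]{IK} gives
\[
\sum_{n\leq y,\ n\equiv h\,(qB)}(\Lambda-\nu)(n)\ll Xe^{-c_4\sqrt L}\qquad(y\leq X)
\]
for all $h$, where $c_4>0$ is independent of the small constant $c_3$. By partial summation $D(\theta)\ll Q^2Xe^{-c_4\sqrt L}$ on these arcs. We take $c_3\leq c_4/4$ and use~\eqref{mass} once more.
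\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vin}]
Let $0\leq n<X$ and $m=R(n)$. Then $m\equiv b^{L-1}n\pmod{b^2-1}$. Also, $n\geq X/b$ exactly when $b\nmid m$, and $(n,b)=1$ exactly when $m\in\fB\cap[X/b,X)$. Discarding higher prime powers, we find that
\begin{equation}\label{block}
\sum_{X/b\leq m<X}(\rev\Lambda-w)(m)e(m\alpha)=\Delta(\alpha)-\frac1b\sum_{h\,(b)}\Delta\Big(\alpha+\frac hb\Big)+O(X^{1/2}L).
\end{equation}
This is $O(Xe^{-c\sqrt L})$ for all $\alpha$. Imposing the condition $m\leq x$ convolves the left side with a Dirichlet kernel of $L^1$ norm $O(L)$. Summing over the digit lengths $L$ completes the proof. The compactness arguments in Section~\ref{sec:pre} concern explicit Lipschitz functions, so all constants are effective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By orthogonality, Theorem~\ref{thm:vin} remains true, uniformly, when both sums are restricted to a residue class. We may thus replace $\rev\Lambda(m)\one_{(m,B)=1}$ by $\nu(m)\one_\fB(m)$. The set $\fB(x)$ is a union of $O(1)$ intervals of length at most $b^j$ for each $b^j\leq x$. Counting in each interval gives (ii). In (i) we have $\|B\alpha\|\geq1/(2q)$. The model sum is therefore $\ll\sum_{b^j\leq x}\min(b^j,q)\ll q\log(2x/q)$, which suffices.
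\end{proof}

\section{Proof of Theorems~\ref{thm:asym}, \ref{thm:pure} and~\ref{thm:K}}\label{sec:tern}
\subsection{The circle method}
In this subsection and in Section~\ref{sec:two}, $*$ denotes additive convolution. Let $k\geq3$, and let $f_1,\dots,f_k$ be functions on $[1,N]$ with $\|f_i\|_1\ll N$ and $\|f_i\|_2^2\ll N\log N$. By Parseval's identity,
\begin{equation}\label{conv}
|f_1*\cdots*f_k(N)|\leq\int_0^1|\widehat{f_1}\cdots\widehat{f_k}|\dd\alpha\ll\|\widehat{f_1}\|_\infty N^{k-2}\log N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By~\eqref{conv} and Theorem~\ref{thm:vin}, we may replace the $j$ reversed prime weights one at a time by $\nu\one_\fB$. This function has period $B$ on each of $O(\log N)$ intervals. Since $j\geq1$, the prime number theorem modulo $B$ then lets us replace each ordinary prime weight by $\nu$, with an acceptable error.

Divide the range of $(n_1,\dots,n_{k-1})$ into cubes of side $B$. The conditions defining $\cS_{i,j}(N)$ are constant on all but $O(N^{k-2}\log N)$ of the cubes. On a cube, the mean of $\nu(n_1)\cdots\nu(n_k)$ with $n_k=N-n_1-\cdots-n_{k-1}$ is
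\[
\sum_{q\mid B}\Big(\frac{\mu(q)}{\varphi(q)}\Big)^k\sums_{a\,(q)}e(-aN/q)=\fS_k(N).\qedhere
\]
\end{proof}

\subsection{The leading digit obstruction}
The set $\cU$ is open, is invariant under multiplication by $b^{\pm1}$, and contains arbitrarily small numbers. Hence $k\cU\subset(k+1)\cU$. Also $k_b\geq2$, since $1\notin\cU$. If $b$ is prime, then $\cU$ has countable complement in $(0,\infty)$, so $k_b=2$.

\begin{lemma}\label{lem:pos}
If $k\geq k_b$, then $w^{*k}(N)\gg N^{k-1}$ for all large admissible $N$.
\end{lemma}

\begin{proof}
By scaling and the compactness of $[1,b]$, there is $\epsilon>0$ such that each $N$ equals $u_1+\cdots+u_k$ with $(u_i-\epsilon N,u_i+\epsilon N)\subset\cU$. The integers in these intervals belong to $\fB$. It remains to find classes $r_i$ modulo $B$ with sum $N$, such that $b\nmid r_i$ and $(r_i,b^2-1)=1$. This is always possible modulo $b\geq3$, and modulo an odd prime power dividing $b^2-1$. Modulo $b=2$, or modulo a power of $2$ dividing $b^2-1$, it is possible when $N\equiv k\pmod2$.
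\end{proof}

\begin{lemma}\label{lem:neg}
If $2\leq k<k_b$, then infinitely many integers of each parity are not sums of $k$ or fewer reversed primes.
\end{lemma}

\begin{proof}
By scaling, there are arbitrarily large $y\notin k\cU$. Suppose that one of the two integers in $(y-2,y]$ is a sum of at most $k$ reversed primes. Let $m_1\geq\cdots\geq m_j$ be the summands exceeding $b$. Then $[m_i,m_i+1)\subset\cU$, and $y=m_1+\cdots+m_j+v$ with $0\leq v<kb+2$.

If $j=k$, then $v<2$, and $y=\sum_i(m_i+v/k)\in k\cU$. If $j<k$, fix $u\in\cU$ with $u>kb+2$. The component of $\cU$ containing $m_1$ has length $\gg y$, so it contains $[m_1,m_1+u]$ or $[m_1-u,m_1]$. In the first case $m_1+v\in\cU$. In the second, $m_1+v=(m_1+v-u)+u\in2\cU$. In every case $y\in k\cU$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:kb}
We have $P_b/2<k_b\leq P_b/2+O(\omega(b)^{4/5})$, with an absolute implied constant. If $\omega(b)\leq2$, then $k_b\leq3$.
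\end{lemma}

\begin{proof}
For $b\geq3$ we have $\cU\cap(0,P_b]\subset(0,2)$, so $P_b\in k\cU$ forces $k>P_b/2$. For $b=2$ the lower bound is clear.

For the upper bounds it suffices to consider $y\in(1,b]$. We use the following observation. Suppose that $y=d_1+\cdots+d_i+z$, where $i\geq1$, the $d$'s are positive integers coprime to $b$, and $0<z\leq2j$. Then $y\in(i+j)\cU$. Indeed, $i\cU$ contains $d_1+\cdots+d_i+(0,1)$. Moreover $j\cU$ meets $(z-1,z)$, since it contains arbitrarily small numbers and each interval $(l,2l)$ with $1\leq l\leq j$.

If $\omega(b)\leq2$, then any four consecutive integers include one coprime to $b$. So we may take $i=1$ and $j=2$.

In general, let $y_0=C\omega(b)^{3/2}$ with $C$ large and absolute. If $y\geq y_0$, write $y=n+z$ with $n$ odd and $0<z\leq2$. By the three primes theorem, $n$ is a sum of three primes in $\gg n^2/(\log n)^3$ ways. At most $3\omega(b)n$ of these involve a prime dividing $b$. Hence $y\in4\cU$.

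If $y<y_0$, write $y=1+\sum_{l\geq1}a_lP_b^l+z$ with integers $0\leq a_l<P_b$ and $0<z\leq P_b$. Then
\[
\sum_la_l\leq\min(y/P_b,\,P_b\log_2y)\leq(y\log_2y)^{1/2}\ll\omega(b)^{4/5},
\]
and we take $i=1+\sum_la_l$ and $j=\lceil P_b/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pure} and~\ref{thm:K}]
For $k\geq3$, Theorem~\ref{thm:vin} and~\eqref{conv} give $\rev\Lambda{}^{*k}(N)=w^{*k}(N)+o(N^{k-1})$. Theorem~\ref{thm:pure} now follows from the three lemmas.

Every $N$ is admissible for at least one of two consecutive values of $k$. With Lemma~\ref{lem:neg}, this gives $k_b\leq\rev K_b\leq\max(3,k_b)+1$, and Lemma~\ref{lem:kb} gives the formula for $\rev K_b$. By the prime number theorem, $P_b\ll\omega(b)\log(2\omega(b))$ and $P_b\leq(1+o(1))\log b$, with asymptotic equality in the latter when $b$ is a primorial.

For $b=10$ we have $\cU\cap(0,6)\subset(0,2)\cup(3,4)$. So $6\notin2\cU$ and $k_{10}=3$. All integers are admissible in this base, whence $\rev K_{10}=3$.
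\end{proof}

\section{Proof of Theorem~\ref{thm:hcab}}\label{sec:hcab}
Let $x$ be large, and choose $L$ with $x/(4b)<X\leq x/4$. Let $\cI$ be the set of integers in $[X/b,X)$ coprime to $B$, and put $\phi=(\rev\Lambda-w)\one_\cI$. Since $s^*(\alpha+h/B)=s^*(\alpha)$, Proposition~\ref{prop:Delta} and~\eqref{block} give
\begin{equation}\label{phi}
\widehat\phi(\alpha)\ll xe^{-c\sqrt L-cs^*(\alpha)},\qquad\text{while}\qquad\|\phi\|_2^2\ll xL .
\end{equation}
We shall sieve the numbers $N-m$, on average over a set of exceptional $N$. Fix $0<\epsilon<\vartheta<\frac16$. We call
\[
h(n)=\one_{1\leq n\leq x}\sum_{d\mid n,\ d\leq x^{0.51}}u_d\qquad\text{and}\qquad h(n)=\sum_{\substack{n=pm\\ M<p\leq M'}}v_m
\]
functions of \emph{Type~I} and \emph{Type~II} respectively. Here $u_d,v_m\ll1$, we require $x^\epsilon\leq M<M'\leq\min(2M,x^\vartheta)$, and $v_m$ is supported on $x/(8M)<m\leq x/M$.

\begin{proposition}\label{prop:avg}
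Let $E\subset[1,x]$ be a set of at least $x^{1/6}$ integers. If $h$ is of Type~I or Type~II, then
\[
\frac1{\#E}\sum_{N\in E}\sum_mh(N-m)\phi(m)\ll xe^{-c\sqrt L}.
\]
\end{proposition}

\subsection{Some exponential sum bounds}
Put
\[
\Psi(q,\xi)=\frac{xL\,\tau(q)}{q(1+x|\xi|)}.
\]
If $h$ is of Type~I, $(a,q)=1$, $q\leq\sqrt x$ and $|\xi|\leq1/(q\sqrt x)$, then
\begin{equation}\label{typeI}
\widehat h(a/q+\xi)\ll\Psi(q,\xi)+x^{0.51}L .
\end{equation}
Indeed, \cite[Lemma~2.2]{Va} gives $\widehat h(\alpha)\ll(x/q'+x^{0.51}+q')L$ for any reduced $a'/q'$ within $1/q'^2$ of $\alpha$. We use $a/q$ if $x|\xi|\leq1$. Otherwise, Dirichlet's theorem with denominators up to $2/(q|\xi|)$ supplies $q'\asymp1/(q|\xi|)$.

For Type~II functions we bound the short prime variable pointwise and the long variable in mean square, as in~\cite{MaRa}.

\begin{lemma}\label{lem:II}
Let $h$ be of Type~II and $q\leq x/M$. For $(a,q)=1$ we can write $\widehat h(a/q+\xi)=O(\Psi(q,\xi))+\cE(a,\xi)$, where
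\[
\sums_{a\,(q)}\int_{|\xi|\leq1/(qM)}|\cE(a,\xi)|^2\dd\xi\ll x^{1+o(1)}M^{-1/4}.
\]
\end{lemma}

\begin{proof}
We first record a variant of Gallagher's lemma. For a finite complex measure $\varsigma$ on $[x/8,2x]$ and $T\geq1$,
\begin{equation}\label{mellin}
\int_{|\xi|\leq T/x}\Big|\int e(\xi u)\dd\varsigma(u)\Big|^2\dd\xi\ll\frac1x\int_\R\Big|\int u^{it}\dd\varsigma(u)\Big|^2\frac{\dd t}{1+t^2/T^2}.
\end{equation}
The left side is the supremum of $|\int g\dd\varsigma|^2$ over $g$ with $\|g\|_2=1$ and spectrum in $[-T/x,T/x]$. Let $H(y)=g(e^y)\psi(e^y/x)$, where $\psi\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac18,2]$. Since $\|g'\|_2\ll T/x$, we have $\|H\|_2^2+T^{-2}\|H'\|_2^2\ll1/x$. Fourier inversion for $H$ and Cauchy--Schwarz now give~\eqref{mellin}.

There are $O(1)$ primes $p>M$ dividing $q$. We put their contribution to $\widehat h$ into $\cE$. By Parseval's identity, this adds $O(x/M)$ to the mean square. For the other primes, write $d=(m,q)$, $m=dm'$ and $r=q/d$. Then
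\[
e(apm/q)=\frac1{\varphi(r)}\sum_{\chi\,(r)}\mathfrak g(\overline\chi)\chi(apm'),
\]
where the Gauss sums satisfy $|\mathfrak g(\chi)|\leq\sqrt r$ and $\mathfrak g(\chi_0)=\mu(r)$. From the principal characters we extract
\[
\sum_mv_m\frac{\mu(r)}{\varphi(r)}\int_M^{M'}e(\xi ym)\frac{\dd y}{\log y}\ll\sum_{m\leq x/M}\frac{(m,q)L}q\cdot\frac M{1+x|\xi|}\ll\Psi(q,\xi).
\]
The remainder is
\[
\sum_{dr=q}\frac1{\varphi(r)}\sum_{\chi\,(r)}\mathfrak g(\overline\chi)\chi(a)\int e(\xi u)\dd\varsigma_{d,\chi}(u).
\]
Here $\varsigma_{d,\chi}$ is supported on $[x/8,2x]$ and $\int u^{it}\dd\varsigma_{d,\chi}=d^{it}A(\chi,t)V_d(\chi,t)$, with
\begin{gather*}
A(\chi,t)=\sum_{\substack{M<p\leq M'\\p\nmid q}}\chi(p)p^{it}-\one_{\chi=\chi_0}\int_M^{M'}\frac{y^{it}\dd y}{\log y},\\
V_d(\chi,t)=\sum_{m'\leq x/(dM)}v_{dm'}\chi(m')m'^{\,it}.
\end{gather*}
By~\eqref{QRH} and the explicit formula, $A(\chi,t)\ll M^{7/8}\log^2(x+|t|)$. Take $T=x/(qM)$, so that $rT=x/(dM)$. For $T'\geq T$, the mean value theorem \cite[Theorem~6.4]{Mo} gives
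\[
\sum_{\chi\,(r)}\int_{|t|\leq T'}|V_d(\chi,t)|^2\dd t\ll\Big(rT'+\frac x{dM}\Big)\frac x{dM}\ll\frac{T'}T\Big(\frac x{dM}\Big)^2 .
\]
We apply Cauchy--Schwarz in $d$, orthogonality in $a$, and~\eqref{mellin}. The mean square of the remainder is then
\[
\ll x^{o(1)}\sum_{dr=q}\frac{\varphi(q)r}{\varphi(r)^2}\cdot\frac{M^{7/4}}x\Big(\frac x{dM}\Big)^2\ll x^{1+o(1)}M^{-1/4}.\qedhere
\]
\end{proof}

\subsection{The proof of Proposition~\ref{prop:avg}}
The quantity to be bounded is at most $\int_0^1W^{1/2}|\widehat h\widehat\phi|\dd\alpha$, where
\[
W(\alpha)=\bigg|\frac1{\#E}\sum_{N\in E}e(N\alpha)\bigg|^2=\sum_{|k|\leq x}\mathsf P(k)e(k\alpha).
\]
Here $0\leq W\leq1$, and $\mathsf P$ is a probability distribution with $\mathsf P(0)=1/\#E$. Let $Q=X^\delta$ with $\delta<\epsilon/8$ small. Put $\fM=\fM(Q)$, and let $\fm$ be its complement.

\smallskip\noindent\textbf{The major arcs.}
By~\eqref{phi}, \eqref{stable} and~\eqref{rat2}, the terms $\Psi$ in~\eqref{typeI} and Lemma~\ref{lem:II} contribute
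\[
\ll xL^2e^{-c\sqrt L}\sum_{q\leq Q}\frac{\tau(q)}q\sums_{a\,(q)}e^{-cs^*(a/q)}\ll xL^Ce^{-c\sqrt L}.
\]
The other term in~\eqref{typeI} contributes $O(x^{0.51}LQ^2)$. By Cauchy--Schwarz, the terms $\cE$ contribute $O(x^{1+o(1)}Q^{1/2}M^{-1/8})$. All three bounds are acceptable.

For the minor arcs, Cauchy--Schwarz and~\eqref{phi} show that it suffices to prove
\begin{equation}\label{Igoal}
I:=\int_\fm W|\widehat h|^2\dd\alpha\ll x^{1-c}.
\end{equation}
If $(a,q)=1$ and $a/q+\xi\in\fm$, then $\xi$ lies in the set $\Xi_q$ of real numbers for which $q>Q$ or $|\xi|>Q/(qX)$. We have
\begin{equation}\label{Psi2}
\int_{\Xi_q}\Psi(q,\xi)^2\dd\xi\ll\frac{x^{1+o(1)}}{q\max(q,Q)}.
\end{equation}

\smallskip\noindent\textbf{The minor arcs, Type~I.}
Note that $\int_0^1W=1/\#E$ and $\sum_{a\,(q)}W(a/q+\xi)\leq q\sum_{q\mid k}\mathsf P(k)$. By Dirichlet's theorem, \eqref{typeI} and~\eqref{Psi2},
\[
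I\ll\frac{x^{1.02}L^2}{\#E}+x^{1+o(1)}\sum_{q\leq\sqrt x}\frac1{\max(q,Q)}\sum_{q\mid k}\mathsf P(k)\ll\frac{x^{1.03}}{\#E}+\frac{x^{1+o(1)}}Q.
\]
In the last step we separated $k=0$ and used the divisor bound for $k\neq0$. This proves~\eqref{Igoal}.

\smallskip\noindent\textbf{The minor arcs, Type~II.}
We reduce from the arbitrary weight $W$ to the sets $\{\|t\alpha\|\leq1/M\}$, on which Lemma~\ref{lem:II} applies. With $p$ running over the primes in $(M,M']$, define
\[
V(y)=\sum_p\frac1p\sum_{j\,(p)}W\Big(\frac{y+j}p\Big)=\sum_{|t|\leq x/M}\mathsf P'(t)e(ty),\qquad\mathsf P'(t)=\sum_p\mathsf P(pt).
\]
Then $V\geq0$, and $V$ has only finitely many zeros modulo $1$. We have $\mathsf P'(0)\leq M/\#E$. Also $\sum_{t\neq0}\mathsf P'(t)\leq1/\epsilon$, because a nonzero $k$ with $|k|\leq x$ has at most $1/\epsilon$ prime factors exceeding $M$.

Since $\widehat h(\alpha)=\sum_p\widehat v(p\alpha)$, we have $I\leq\sum_p\int_\fm W(\alpha)|\widehat h(\alpha)\widehat v(p\alpha)|\dd\alpha$. By Cauchy--Schwarz,
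\begin{equation}\label{key}
I^2\leq\bigg(\sum_p\int_0^1W(\alpha)\frac{|\widehat v(p\alpha)|^2}{V(p\alpha)}\dd\alpha\bigg)\bigg(\int_\fm W(\alpha)|\widehat h(\alpha)|^2\sum_pV(p\alpha)\dd\alpha\bigg).
\end{equation}
Substituting $y=p\alpha$ and using the definition of $V$, we see that the first factor equals $\int_0^1|\widehat v(y)|^2\dd y\ll x/M$.

For the second factor, take a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[1,2]$ and spectrum in $[-1,1]$. The positivity of $V$ and Poisson summation give
\[
\sum_pV(p\alpha)\leq\sum_{n\in\Z}\psi(n/M)V(n\alpha)\ll M\sum_t\mathsf P'(t)\one_{\|t\alpha\|\leq1/M}.
\]
We insert this in~\eqref{key}, using $W\leq1$ for the terms $t\neq0$. The result is
\[
I^2\ll x\Big(\frac M{\#E}\,I+J\Big),\qquad J=\max_{1\leq t\leq x/M}\int_{\fm\cap\{\|t\alpha\|\leq1/M\}}|\widehat h|^2\dd\alpha .
\]
If $\|t\alpha\|\leq1/M$, then $\alpha=a/q+\xi$ with $q\mid t$, $(a,q)=1$ and $|\xi|\leq1/(qM)$. Lemma~\ref{lem:II}, \eqref{Psi2} and the divisor bound give $J\ll x^{1+o(1)}(Q^{-1}+M^{-1/4})$. Hence
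\[
I\ll xM/\#E+x^{1+o(1)}Q^{-1/2}.
\]
As $M\leq x^\vartheta$ and $\vartheta<\frac16$, this proves~\eqref{Igoal} and the proposition.\qed

\subsection{A minorant for the primes}
Sieving with information of this shape goes back to Duke, Friedlander and Iwaniec~\cite{DFI}. Ford and Maynard~\cite{FM} showed that Type~I information up to $x^{1/2}$ and Type~II information up to $x^{0.1663}$ suffice to detect primes. Their hypotheses involve arbitrary coefficients in both variables, so we give an explicit weight instead.

Let $r_y$ be the indicator function of the positive integers with no prime factor at most $y$, and let $\star$ denote Dirichlet convolution. For $0.165\leq\vartheta\leq\frac16$ put
\[
z=x^\vartheta,\qquad\ell(d)=\frac{6\log d}{\log x},\qquad g(v)=\min\big(1,\,3v-\tfrac{34}5\big).
\]
Set $\lambda_1=1$. Set $\lambda_p=-1$ for $z<p\leq\sqrt x$, and $\lambda_{pp'}=g(\ell(pp'))$ for $z<p<p'$ with $pp'\leq\frac12\sqrt x$. All other $\lambda_d$ are zero. Let $\varrho=\lambda\star r_z$.

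\begin{lemma}\label{lem:sieve}
If $n\in(x/4,x]$ is square-free and composite, then $\varrho(n)\leq0$. Moreover, there is $\vartheta<\frac16$ such that the sum of $\varrho$ over any reduced class modulo $B$, in any subinterval of $(x/4,x]$ of length $\gg x$, is $\gg x/\log x$.
\end{lemma}

\begin{proof}
We may assume that $n$ has $k\geq2$ prime factors, all exceeding $z$. At most one of them exceeds $\sqrt x$. A pair of them has weight at most $1$, and has weight $0$ unless its product is less than $\sqrt n$. For large $x$, every pair also has weight at most $3\ell(pp')-\frac{34}5$.
\begin{itemize}
\item If $k=2$, then $\varrho(n)\leq1-1$.
\item If $k=3$ and some prime exceeds $\sqrt x$, then $\varrho(n)\leq1-2+1$. Otherwise $\varrho(n)\leq1-3+2$, as the three products cannot all be less than $\sqrt n$.
\item If $k=4$ and no prime exceeds $\sqrt x$, then at most one of any two complementary pairs counts, so $\varrho(n)\leq1-4+3$. Otherwise the three small primes have total $\ell$ at most $3$, so $\varrho(n)\leq1-3+18-\frac{102}5$.
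\item If $k\geq5$, then no prime exceeds $\sqrt x$. The pairs have total weight at most $18(k-1)-\frac{17}5k(k-1)\leq k-1$.
\end{itemize}
This proves the first claim.

By the prime number theorem modulo $B$, the sum in the second claim over an interval of length $Y$ is $(C(\vartheta)+o(1))Y/(\varphi(B)\log x)$. Here $C(\vartheta)$ is a finite sum of integrals over the logarithmic sizes of the prime factors, and is continuous in $\vartheta$. It suffices to show that $C(\frac16)>0$.

Let $\vartheta=\frac16$, so that $k\leq5$, and first replace $g$ by $1$. Outside a negligible set, $\varrho(n)$ then equals $\sum_{d\mid n,\,d<\sqrt n}\mu(d)$ on the support of $r_z$. This is $1$ for $k=1$, is $6$ for $k=5$, is $-2$ for $k=3$ with all primes below $\sqrt n$, and is $0$ otherwise. On $y_1+y_2+y_3=1$ we have $1/(y_1y_2y_3)=\sum_{i<j}1/(y_iy_j)$. So the loss from $k=3$ is
\[
J_1=\iint\limits_{\substack{1\leq u,v\leq3\\3\leq u+v\leq5}}\frac{\dd u\dd v}{uv}\leq(\log3)^2-2\int_2^3\frac{\log(v-1)}v\dd v-\frac9{128}<0.8423.
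\]
Here we applied Jensen's inequality on the corner $u+v>5$, and the last integral is $0.14722\ldots$.

Let $\varpi$ be Buchstab's function, which is less than $0.57$ on $[2,\infty)$. Restoring $g$ causes a further loss of
\[
J_2=18\int_2^{13/5}\Big(\frac{13}5-v\Big)\frac{\log(v-1)}v\,\varpi(6-v)\dd v .
\]
On this interval $\log(v-1)/v$ is concave, and the weight $\frac{13}5-v$ has mass $0.18$ and centroid $2.2$. Jensen's inequality gives $J_2\leq18\cdot0.57\cdot0.18\cdot(\log1.2)/2.2<0.1531$. Therefore $C(\frac16)\geq1-J_1-J_2>0.004$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:hcab}}
Fix $\vartheta$ as in Lemma~\ref{lem:sieve}, and let $y=x^\epsilon$. Buchstab's identity states that $r_y(n)-r_z(n)$ counts the factorisations $n=pm$ in which $y<p\leq z$ and $m$ has no prime factor less than $p$. For $M<p\leq M'$, the indicator of the last condition lies between $r_{M'}(m)$ and $r_M(m)$.

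The fundamental lemma of the sieve \cite[Lemma~6.3]{IK} provides functions $r_y^-\leq r_y\leq r_y^+$, each a sum over divisors $d\leq x^{1/100}$ with coefficients bounded by $1$, such that
\[
\sum_{n\leq t}(r_y^+-r_y^-)(n)\ll e^{-1/(100\epsilon)}\frac t{\log y}\qquad(t\geq\sqrt x).
\]
Split $(y,z]$ into $O(L)$ intervals $(M,M']$ with $M'\leq2M$. Let $\pi_M$ be the indicator function of the primes in $(M,M']$, and put
\[
r^-=r_y^--\sum_M\pi_M\star r_M,\qquad r^+=r_y^+-\sum_M\pi_M\star r_{M'} .
\]
Then $r^-\leq r_z\leq r^+$. For $t\geq\sqrt x$ and $p\leq z$, the upper bound sieve shows that $O(t/(p\log^2M))$ integers up to $t/p$ have least prime factor in $(M,M']$. Consequently
\[
\sum_{n\leq t}(r^+-r^-)(n)\ll\big(\epsilon^{-1}e^{-1/(100\epsilon)}+o(1)\big)\frac t{\log x},
\]
with an implied constant independent of $\epsilon$. Write $\lambda=\lambda^+-\lambda^-$ in positive and negative parts, and let $\varrho^-=\lambda^+\star r^--\lambda^-\star r^+$. Then $\varrho^-\leq\varrho$. As $\sum_d|\lambda_d|/d\ll1$, we have
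\begin{equation}\label{close}
\sum_{n\leq x}(\varrho-\varrho^-)(n)\ll\big(\epsilon^{-1}e^{-1/(100\epsilon)}+o(1)\big)\frac x{\log x}.
\end{equation}
On $(x/4,x]$, the function $\varrho^-$ is the sum of one function of Type~I and $O(L)$ functions of Type~II. Their coefficients are bounded, since an integer up to $x$ has $O(1)$ divisors in the support of $\lambda$.

Let $E$ be the set of even $N\in(x/2,x]$ without the required representation. For $N\in E$ and $m\in\cI$ we have $N-m\in(x/4,x]$, and $N-m$ is composite if $\rev\Lambda(m)\neq0$. Only $O(x/z)$ integers up to $x$ are divisible by the square of a prime exceeding $z$. So Lemma~\ref{lem:sieve} gives
\[
\sum_{m\in\cI}\varrho^-(N-m)\rev\Lambda(m)\leq CxL/z .
\]
Since $N$ is even, some class $m$ modulo $B$ has $(m(N-m),B)=1$. The classes without this property contribute nothing to $\sum_{m\in\cI}\varrho(N-m)w(m)$. By Lemma~\ref{lem:sieve} and~\eqref{close}, we can therefore fix $\epsilon$ so small that
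\[
\sum_{m\in\cI}\varrho^-(N-m)w(m)\gg x/\log x .
\]
Thus $\sum_m\varrho^-(N-m)\phi(m)\leq-cx/\log x$ for every $N\in E$. This contradicts Proposition~\ref{prop:avg} unless $\#E<x^{1/6}$. Summing over dyadic ranges proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}
The bound~\eqref{Deltas} saves a power of $X$ unless $s(\alpha)$ is small compared with $L$. We show that the remaining frequencies carry little $L^2$ mass. Let $\Theta(\epsilon)=\{\alpha\in\R/\Z:s(\alpha)\leq\epsilon L\}$.

\begin{lemma}\label{lem:L2}
For each $\zeta>0$ there is $\epsilon>0$ such that $\int_{\Theta(\epsilon)}|\Delta|^2\leq\zeta X$ for large $L$.
\end{lemma}

\begin{proof}
We first prove the corresponding statement for $D$. Fix a small $\delta$. By~\eqref{QRH}, the prime number theorem in progressions up to $X$ holds with error $O(X^{7/8}L^2)$. Partial summation and~\eqref{Dminor} give $D=D_0+O(X^{1-\delta/2}L^4)$, where $D_0$ vanishes outside $\fM(X^\delta)$ and
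\[
D_0(a/q+\xi)=\one_{q\nmid B}\,\frac{\mu(q)}{\varphi(q)}\sum_{0\leq n<X}e(n\xi)
\]
on the arc about $a/q$. For small $\epsilon_1$, the square of the error term has integral $o(X)$ over $\Theta(\epsilon_1)$, by Lemma~\ref{lem:small}(ii).

Suppose that an arc on which $D_0$ is not identically zero meets $\Theta(\epsilon_1)$. Then $q_2\mid b$ and $q_1\nmid b^2-1$. By~\eqref{stable}, $s^*(a_1/q_1)\leq2\epsilon_1L$, and so $q_1\geq e^{c/\epsilon_1}$ by~\eqref{slower}. By Lemma~\ref{lem:small}(iii), there are $O(Q)$ such arcs with $q_1\leq Q$. Each contributes at most $X/\varphi(q_1)^2$ to $\int|D_0|^2$. Summing dyadically, we can fix $\epsilon_1$ so that $\int_{\Theta(\epsilon_1)}|D|^2\leq\zeta X/4$ for large $L$.

Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the contribution of $\theta\in\Theta(\epsilon_1)$ to~\eqref{transfer}. The operator in~\eqref{transfer} permutes the Fourier coefficients indexed by $[0,X)$ and deletes the others. It is thus a contraction on $L^2$, and $\|\Delta_1\|_2^2\leq\zeta X/4$.

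For $\theta\notin\Theta(\epsilon_1)$ we have $F(\alpha,\theta)\ll e^{-c\epsilon_1L}$ by~\eqref{partial}. Given $\gamma$, take $\epsilon$ from Lemma~\ref{lem:small}. For $\alpha\in\Theta(\epsilon)$, Cauchy--Schwarz and part (i) give
\[
|\Delta_2(\alpha)|^2\ll X^2\|D\|_2^2\,e^{-c\epsilon_1L}\int_0^1|F(\alpha,\theta)|\dd\theta\ll X^{2+\gamma}Le^{-c\epsilon_1L}.
\]
By part (ii), $\int_{\Theta(\epsilon)}|\Delta_2|^2\ll X^{1+2\gamma}Le^{-c\epsilon_1L}$. This is $o(X)$ if $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $0<\zeta<1$. Split the sequence with Fourier transform $\Delta$ into two sequences, according to whether the frequency lies in $\Theta(\epsilon)$. The first has squared $\ell^2$ norm at most $\zeta X$. By~\eqref{Deltas}, the second has Fourier transform $O(XL^Ce^{-c\epsilon L})$.

Multiply both by the indicator function of $\{X/b\leq m<X:\ m\leq x,\ b\nmid m\}$. This does not increase the first bound, and multiplies the second by $O(L)$. Sum over $L$, assigning the higher prime powers and the lengths with $X\leq\sqrt x$ to the second part. As in~\eqref{block}, we obtain on $[1,x]$
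\[
\rev\Lambda=w+f_1+f_2,\qquad\|f_1\|_2^2\ll\zeta x,\qquad\|\widehat{f_2}\|_\infty\ll x^{1-\delta}.
\]
Here $\delta=\delta(b,\zeta)>0$, and the constant in the bound for $f_1$ does not depend on $\zeta$. Now
\[
\rev\Lambda*\rev\Lambda=(w+f_1)*(w+f_1)+f_2*(\rev\Lambda+w+f_1).
\]
The first term is $w*w+O(\zeta^{1/2}x)$. Fix $\zeta$ small. By Lemma~\ref{lem:pos}, the first term then has modulus $\gg x$ at every admissible $N\in(x/2,x]$. By Parseval's identity, the second term has squared $\ell^2$ norm $O(x^{3-2\delta}\log x)$. It can therefore cancel the first for only $O(x^{1-2\delta}\log x)$ values of $N$. We finish by summing over dyadic ranges.
\end{proof}

\section{Further discussion on the binary problems}\label{sec:disc}
If $m_1+m_2=b^L-1$, then the addition has no carries, and so $R(m_1)+R(m_2)=b^L-1$. A representation of $b^L-1$ as a sum of two reversed primes therefore gives a solution of
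\begin{equation}\label{gold}
b^L-1=p_1+b^ip_2,\qquad i\geq0.
\end{equation}
The expected number of solutions of~\eqref{gold} depends on all the prime factors of $b^L-1$, whereas $\fS_2$ involves only the primes dividing $B$. This is the source of Theorem~\ref{thm:false}.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $b$ be a prime exceeding a suitable absolute constant. We show that the formula fails in base $b$ or in some base $g=b^j$. Implied constants in this proof are absolute.

Taking $j$ divisible by $p-1$ for all primes $p$ up to a large bound, we can arrange that
\[
A:=\frac{g-1}{\varphi(g-1)}>\frac{5B}{\varphi(B)}.
\]
Let $N=g^l-1$, where $l$ tends to infinity through the primes. A prime factor of $N$ not dividing $g-1$ is congruent to $1$ modulo $l$, and there are at most $l\log g/\log l$ of these. Hence $N/\varphi(N)\to A$.

Suppose the formula holds in base $g$. There $\fS_2(N)\geq0.66A$, as $N$ is even and $g-1\mid N$. At most $N/b$ integers up to $N$ have a base-$g$ leading digit divisible by $b$, so $\cS_{0,2}(N)\geq(1-2/b)N-1$. Thus $\cR_{0,2}(N)\geq AN/2$ in base $g$ for large $l$.

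Up to order, each pair counted satisfies $N=p_1+g^ip_2$ for some $i\geq0$. The pairs with $g^i>\sqrt N$ have total weight $o(N)$. For $\sqrt N\leq Y\leq N/g^i$, the upper bound sieve \cite[Theorem~3.12]{HR} gives
\[
\#\{p\leq Y:\ N-g^ip\text{ is prime}\}\ll\frac{bN}{\varphi(bN)}\frac Y{(\log Y)^2}\ll\frac{AY}{(\log N)^2}.
\]
So the pairs with $i\geq1$, or with $\min(p_1,p_2)\leq(N+1)/b$, have total weight $O(AN/b)$. The other pairs have weight at least $AN/4$.

For these pairs, $p_1+p_2=b^{jl}-1$ and both primes have $jl$ digits in base $b$. Their base-$b$ reverses then sum to $N$ and are coprime to $B$. Hence $\cR_{0,2}(N)\geq AN/4$ in base $b$. But in base $b$ we have $\fS_2(N)\cS_{0,2}(N)\leq BN/\varphi(B)<AN/5$, so the formula fails there.
\end{proof}

Theorem~\ref{thm:false} concerns only the asymptotic formula. It remains open whether, in a prime base, every large even integer is a sum of two reversed primes \cite[Conjecture~1.6]{HJ}. For odd $b$, a proof would solve the Goldbach-type equation~\eqref{gold} for every large $L$.

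Hcabdlog's conjecture also remains open. Our treatment of the minor arcs in Section~\ref{sec:hcab} needs the set $E$ to be larger than the short prime variable, and so gives nothing for a single $N$. We do not claim that the exponent $1/6$ is the limit of the method.

\end{document}
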